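\documentclass[a4paper,10pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{mainlemma}[subsection]{Main lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[The sharp Hardy--Littlewood--Sobolev inequality on step two groups]{The sharp Hardy--Littlewood--Sobolev inequality on step two groups over a local field}
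\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Riesz potential on the Heisenberg group, and on general groups of step two, over a non-Archimedean local field. For every order we compute its norm from $L^p$ to $L^{p'}$ and find all the extremal functions. We also show that the deficit in the inequality controls the square of the distance to the extremals, and that this power is optimal. The results come from a conformally invariant inequality on the boundary of a semi-homogeneous tree. They give a non-Archimedean counterpart of the theorem of Frank and Lieb \cite{FL}.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\alpha<n$, the Riesz potential
\[I_\alpha f(x)=\int_{\R^n}\abs{x-y}^{\alpha-n}f(y)\,dy\]
maps $L^p(\R^n)$ into its dual $L^{p'}(\R^n)$ when $p=2n/(n+\alpha)$. This is the conformally invariant case of the Hardy--Littlewood--Sobolev theorem. In 1983, E. H. Lieb \cite{Lieb} computed the norm and proved that the only extremal function, up to the obvious symmetries, is $(1+\abs{x}^2)^{-(n+\alpha)/2}$. The same problem on the Heisenberg group took much longer. Jerison and Lee \cite{JL} solved it for $\alpha=2$, and Frank and Lieb \cite{FL} for all orders. Christ, Liu and Zhang \cite{CLZ} extended the latter method to the quaternionic Heisenberg groups in a restricted range of orders. In the Euclidean case the deficit is known to control the squared distance to the extremals; see Bianchi and Egnell \cite{BE} for the Sobolev inequality and Carlen \cite{Carlen} for its dual.

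The purpose of this paper is to solve these problems when the real numbers are replaced by a non-Archimedean local field $K$, for example a field of $p$-adic numbers. Let $q$ be the cardinality of the residue field. We normalize the absolute value to have the value group $q^{\Z}$, and use the maximum norm on powers of $K$. Given $m,l\geq 1$ and a bilinear map $\beta\colon K^m\times K^m\to K^l$ with integral coefficients, let $\G=K^m\times K^l$ carry the group law and the Kor\'anyi type gauge
\[(z,t)(z',t')=(z+z',\,t+t'+\beta(z,z')),\qquad \abs{(z,t)}=\max\{\abs{z},\abs{t}^{1/2}\}.\]
Every bilinear map becomes integral after rescaling $t$. The Heisenberg groups are obtained with $m=2n$ and $l=1$. We write $Q=m+2l$ for the homogeneous dimension, give the set $\{\abs{x}\leq 1\}$ Haar measure one, and define
\[I_\alpha f(x)=\int_{\G}\abs{y^{-1}x}^{\alpha-Q}f(y)\,dy,\qquad 0<\alpha<Q.\]

\begin{theorem}\label{thm:group}
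Let $0<\alpha<Q$ and $p=2Q/(Q+\alpha)$. Then
\[\|I_\alpha\|_{L^p(\G)\to L^{p'}(\G)}=C_{\G}:=\big(1+q^{-m-l}\big)^{-\alpha/Q}\,
\frac{\big(1-q^{-(Q+\alpha)/2}\big)\big(1+q^{-(m+\alpha)/2}\big)}{1-q^{-\alpha}}.\]
The equality $\|I_\alpha f\|_{p'}=C_{\G}\|f\|_p$ holds precisely on the set $\M_{\G}$ of the functions
\begin{equation}\label{eq:extremals}
f(x)=c\,\max\{q^k,\abs{x_0^{-1}x}\}^{-(Q+\alpha)},\qquad c\in\C,\ x_0\in\G,\ k\in\Z.
\end{equation}
Moreover, there is $c_1=c_1(q,m,l,\alpha)>0$ such that, for all $f\in L^p(\G)$,
\[C_{\G}\|f\|_p^2-\langle I_\alpha f,f\rangle\geq c_1\inf_{g\in\M_{\G}}\|f-g\|_p^2 .\]
\end{theorem}

The best constant in the fractional Sobolev inequality on $\G$ follows; see Corollary~\ref{cor:sobolev}.

\subsection{Fractional integrals over local fields}
We briefly describe the earlier work closest to ours. The boundedness of Riesz potentials on $K^n$ is classical \cite{Taibleson}, and fractional Sobolev inequalities on $K^n$ are proved in \cite{Kochubei}. Inequalities of Hardy--Littlewood--Sobolev type on non-commutative totally disconnected groups are studied in \cite{KV}. Best constants have recently been found for the Hardy inequalities on $p$-adic vector spaces by Sun \cite{Sun}; these concern operators from a Lebesgue space to itself. To our knowledge, the norm and the extremals in Theorem~\ref{thm:group} were not known for any $\alpha$.

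The situation differs from the real one in two ways. First, the normalized positive extremals form a discrete set, and there is no continuous group with which to adjust a centre of mass as in \cite{FL}. Second, the functions \eqref{eq:extremals} with $k\in\frac12+\Z$ also solve the Euler--Lagrange equation, but are not extremal. The reason is that the balls of $\G$ form a tree with two kinds of vertices, and only those of the larger degree give extremals.

We work on the boundary of this tree, and simplify a given function by repeatedly averaging it over a branch that carries at most half of its mass. The starting point is the hypercontractive inequality on a finite set due to Oleszkiewicz \cite{Ol} and Wolff \cite{Wolff}. It cannot be applied one generation at a time, because constants are not optimal at the vertices of the smaller degree. Our main lemma therefore treats two generations at once.

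\bigskip

\noindent
Sections~\ref{sec:prelim} and \ref{sec:main} set up the problem on a tree and state the main result. Section~\ref{sec:one} deals with functions of a single generation. The main result is proved in Sections~\ref{sec:first} and \ref{sec:pruning}, and Theorem~\ref{thm:group} is derived from it in Section~\ref{sec:groups}. The last section concerns sharpness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Set-up}
Throughout, $a>b\geq 2$ are integers, $0<\gamma<1$, and
\[p=\frac{2}{1+\gamma}\in(1,2),\qquad \kappa=\sqrt{ab},\qquad \xi=\kappa^{1-\gamma}.\]
We consider the tree in which every edge joins a \textit{major} vertex, with $a+1$ neighbours, to a \textit{minor} vertex, with $b+1$ neighbours. The degree of a vertex $v$ is denoted by $n_v+1$, and the set of ends by $\Omega$.

For neighbours $w$ and $u$, the \textit{branch} $B(w,u)\subseteq\Omega$ consists of the ends that lie on the side of $u$ of the edge between them. Thus $\Omega$ is the disjoint union of $B(w,u)$ and $B(u,w)$. The \textit{cells of generation $k\geq1$ at $v$} are the branches $B(w,u)$ for which $w$ and $u$ have distances $k-1$ and $k$ from $v$. They form a partition $\mathscr D_k(v)$ of $\Omega$.

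Let $\mu_v$ be the measure on $\Omega$ for which cells of the same generation at $v$ have the same mass, and those of the first generation have the mass $(a+1)^{-1}\sqrt{a/n_v}$. It is a probability measure if $v$ is major. We put
\[\rho_v(x,y)=\kappa^{-(x|y)_v},\]
where $(x|y)_v$ is the number of edges shared by the rays from $v$ to $x$ and to $y$. Then $(\Omega,\rho_v,\mu_v)$ is an ultrametric space of homogeneous type, in which a ball of radius $r\leq 1$ has measure comparable to $r$.

\subsection{Change of the base vertex}
The following rule is standard for homogeneous trees; cf.\ \cite{FN}. The normalization of $\mu_v$ was chosen so that it remains true here.

\begin{lemma}\label{lem:change}
If $v$ and $w$ are neighbours, then $d\mu_w/d\mu_v$ equals $\kappa$ on $B(v,w)$ and $\kappa^{-1}$ on $B(w,v)$. For any two vertices $v$ and $w$,
\[\rho_w(x,y)^2=\rho_v(x,y)^2\,\frac{d\mu_w}{d\mu_v}(x)\,\frac{d\mu_w}{d\mu_v}(y).\]
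\end{lemma}

\begin{proof}
Let $v$ and $w$ be neighbours. The two measures are proportional on $B(v,w)$. This set is one cell of the first generation at $v$, and the union of $n_w$ such cells at $w$. Hence the ratio is $n_w\sqrt{n_v/n_w}=\kappa$. The value on $B(w,v)$ follows by symmetry. Further, $(x|y)_w-(x|y)_v$ equals $-1$, $0$ or $1$ according as two, one or none of the points $x,y$ lie in $B(v,w)$. This proves the second claim for neighbours, and we multiply along a path to get it in general.
\end{proof}

We fix a major vertex $o$, and write $\|\cdot\|$ and $\dist$ for the norm and the distance of $L^p(\mu_o)$. Let
\[J_v=\frac{d\mu_v}{d\mu_o},\qquad f^v=J_v^{-1/p}f,\qquad \M=\{cJ_v^{1/p}\colon c\in\C,\ v\text{ major}\}.\]
We think of $f^v$ as the function $f$ seen from $v$. Clearly $\|f\|=\|f^v\|_{L^p(\mu_v)}$.

\begin{lemma}\label{lem:separation}
There is $c_0>0$ such that $\|J_u^{1/p}-cJ_v^{1/p}\|\geq c_0$ whenever $u$ is major, $v\neq u$ is any vertex and $c\in\C$. In particular, $\M$ is closed.
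\end{lemma}

\begin{proof}
Seen from $u$, the function is $1-cJ^{1/p}$ with $J=d\mu_v/d\mu_u$. Let $n$ be the distance from $u$ to $v$, and let $B\in\mathscr D_1(u)$ be the cell in the direction of $v$. By Lemma~\ref{lem:change}, $J=\kappa^{-n}$ off $B$ and $J\geq\kappa^{2-n}$ on $B$. Hence either $\abs{c}J^{1/p}\leq\kappa^{-1/p}$ off $B$, or $\abs{c}J^{1/p}\geq\kappa^{1/p}$ on $B$. Both sets have measure at least $1/(a+1)$, and the bound follows. It implies that a sequence in $\M$ with a non-zero limit eventually stays on one line $\C J_v^{1/p}$.
\end{proof}

\subsection{Averages over branches}
For a branch $B=B(w,u)$, we define $A_Bf$ by replacing $f^w$ on $B$ by its $\mu_w$-average over $B$, and leaving $f$ unchanged elsewhere. In this definition $w$ may be replaced by any vertex $v$ for which $d\mu_v/d\mu_w$ is constant on $B$. This is so for $v=u$, and for every $v$ at which $B$ is a cell.

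We denote by $V_k(v)$ the finite-dimensional cone of all $f\geq 0$ such that $f^v$ is constant on each cell of $\mathscr D_k(v)$. If $v$ and $w$ are neighbours, Lemma~\ref{lem:change} gives
\begin{equation}\label{eq:cones}
V_1(w)=\{f\in V_2(v)\colon f^v\text{ is constant on }B(w,v)\}.
\end{equation}

\section{Fractional integrals on the boundary and the main result}\label{sec:main}

We consider the operator and the form
\[Tf(x)=\int_\Omega\rho_o(x,y)^{\gamma-1}f(y)\,d\mu_o(y),\qquad \E(f,g)=\int_\Omega Tf\,\bar g\,d\mu_o,\qquad \E(f)=\E(f,f).\]
In any space of homogeneous type, the operator with the kernel $\mu(\{z\colon\rho(x,z)<\rho(x,y)\})^{\gamma-1}$ is bounded from $L^p$ to $L^r$ if $1<p<r<\infty$ and $1/p-1/r=\gamma$; see \cite[Section 4]{Kairema}. Our kernel is comparable to this one, so $\E$ is continuous on $L^p(\mu_o)$.

Since $1-1/p+(\gamma-1)/2=0$, Lemma~\ref{lem:change} shows that $\E$ looks the same from every vertex $v$:
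\begin{equation}\label{eq:invariance}
\E(f,g)=\iint\rho_v(x,y)^{\gamma-1}f^v(y)\,\overline{g^v(x)}\,d\mu_v(y)\,d\mu_v(x).
\end{equation}
The kernel equals $\xi^{(x|y)_v}$, and therefore
\begin{equation}\label{eq:layers}
\E(f)=\Big|\int_\Omega f^v\,d\mu_v\Big|^2+\sum_{k\geq1}(\xi^k-\xi^{k-1})\sum_{B\in\mathscr D_k(v)}\Big|\int_Bf^v\,d\mu_v\Big|^2 .
\end{equation}
In particular, $\E$ is non-negative.

If $v$ is major, the cells of the successive generations have the masses $(a+1)^{-1}$ times $1$, $1/b$, $1/(ab)$, $1/(ab^2),\dots$. Summing the geometric series, we find that, for every $x$,
\begin{equation}\label{eq:C}
\int_\Omega\rho_v(x,y)^{\gamma-1}d\mu_v(y)=C:=1+\frac{\tau}{a+1},\qquad\text{where}\quad \tau=\frac{a(\xi-1)(b+\xi)}{ab-\xi^2}.
\end{equation}
The letter $C$ is reserved for this number. We define the \textit{deficit}
\[D(f)=C\|f\|^2-\E(f).\]
By \eqref{eq:invariance} and \eqref{eq:C}, it vanishes on $\M$. We can now state the main result.

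\begin{theorem}\label{thm:main}
There is $c_1=c_1(a,b,\gamma)>0$ such that, for all $f\in L^p(\mu_o)$,
\begin{equation}\label{eq:main}
D(f)\geq c_1\dist(f,\M)^2.
\end{equation}
Consequently,
\[\|T\|_{L^p(\mu_o)\to L^{p'}(\mu_o)}=C=\frac{(ab-\xi)(a+\xi)}{(a+1)(ab-\xi^2)},\]
and $\|Tf\|_{p'}=C\|f\|$ if and only if $f\in\M$.
\end{theorem}

\section{A preliminary result}\label{sec:one}

We first treat the functions that depend on one generation at a major vertex. Let $\sigma=(C-1)/C=\tau/(a+1+\tau)$.

\begin{proposition}\label{prop:one}
If $v$ is major and $f\in V_1(v)$, then $D(f)\geq0$, with equality only if $f^v$ is constant. Moreover, $\sigma<p-1$.
\end{proposition}

We need a description of maximizers in finite dimensions, which will be used again in Section~\ref{sec:pruning}. The argument that they take only two values is familiar from \cite{DSC,Wolff}.

\begin{lemma}\label{lem:blocks}
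Divide a finite index set into blocks. Let $\mathcal Q(x)=c\sum_ix_i^2+R(x)$, where $c>0$ and $R$ is a quadratic form in the block sums of $x$, all of whose coefficients are positive. Suppose that $x$ maximizes $\mathcal Q(x)/(\sum_ix_i^p)^{2/p}$ among non-zero vectors with non-negative entries. Then all the entries are positive, and there is $t_*>0$ with the following properties.
\begin{enumerate}
\item[(i)] Each block has at most one entry larger than $t_*$.
\item[(ii)] A non-constant block has one such entry, and its other entries are equal to each other.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\sum_ix_i^p=1$, and let $\Lambda=\mathcal Q(x)$. Since $p>1$ and $\partial_i\mathcal Q(x)>0$, the quotient could be increased if some entry were zero. The Lagrange condition now reads
\[\phi(x_i)=\tfrac12\partial_iR(x),\qquad \phi(t):=\Lambda t^{p-1}-ct,\]
and its right-hand side depends only on the block of $i$. The function $\phi$ is strictly concave, and has its maximum at the point $t_*$ given by $(p-1)\Lambda t_*^{p-2}=c$. Hence a block takes at most two values, and if it takes two, they lie strictly on opposite sides of $t_*$.

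Suppose that two entries of one block exceed $t_*$. They have a common value $t$, and we replace them by $t\pm\varepsilon$. This increases $\mathcal Q$ by $2c\varepsilon^2$, and it increases $\Lambda(\sum_i x_i^p)^{2/p}$ by $2(p-1)\Lambda t^{p-2}\varepsilon^2+O(\varepsilon^4)$. As $t>t_*$, the first increment is the larger one for small $\varepsilon$, which is impossible. This proves (i), and (ii) follows.
\end{proof}

Put
\[\eta=a^{1-\gamma},\qquad\tau_*=\frac{a(\eta-1)}{a-\eta},\qquad\sigma_*=\frac{\tau_*}{a+1+\tau_*}=\frac{\sinh(\frac1{p'}\log a)}{\sinh(\frac1p\log a)}.\]
The next inequality is that of Oleszkiewicz \cite{Ol} and Wolff \cite{Wolff}; we include a short proof. Here and below we use the consequence of Rolle's theorem that a non-trivial linear combination of four distinct real powers has at most three positive zeros, counted with multiplicity.

\begin{lemma}\label{lem:OW}
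For a non-negative function $x$ on $a+1$ points with the uniform probability, having the mean $\bar x$,
\[\bar x^2+\sigma_*\Var x\leq\|x\|_p^2.\]
\end{lemma}

\begin{proof}
The claim says that constants maximize $\big((\sum x_i)^2+\tau_*\sum x_i^2\big)/(\sum x_i^p)^{2/p}$. By Lemma~\ref{lem:blocks} with one block, it suffices to consider $x=(t,1,\dots,1)$, where the quotient is
\[\Phi(t)=\frac{(t+a)^2+\tau_*(t^2+a)}{(t^p+a)^{2/p}}.\]
The derivative $\Phi'(t)$ has the sign of
\[\psi(t)=-t^p+(1+\tau_*)t-(a+\tau_*)t^{p-1}+a,\]
and the numerator of $\Phi(t)$ equals $(t+a+\tau_*)(t^p+a)+t\psi(t)$. Thus $\Phi(t)=(t+a+\tau_*)(t^p+a)^{-\gamma}$ at every zero of $\psi$.

Clearly $\psi(1)=0$. Let $t_0=a^2/\eta$, so that $t_0^p=a^2$ and $t_0^{p-1}=\eta$. From
\[1+\tau_*=\frac{\eta(a-1)}{a-\eta},\qquad a+\tau_*=\frac{a(a-1)}{a-\eta}\]
we obtain $\psi(t_0)=0$ and $t_0+a+\tau_*=a^\gamma(1+a+\tau_*)$. Hence $\Phi(t_0)=\Phi(1)$, and $\psi$ has a third zero in $(1,t_0)$. These zeros are then simple, and there are no others. Since $\psi(0)>0$, the signs of $\Phi'$ are $+,-,+,-$, and the maximum of $\Phi$ is $\Phi(1)$.
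\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
We claim that $\tau<\tau_*$. Let $\theta=(1-\gamma)/2\in(0,\frac12)$ and
\[g(s)=a\big((as)^\theta-1\big)\big(s+(as)^\theta\big)-\tau_*\big(as-(as)^{2\theta}\big),\qquad s>0.\]
This is a combination of the four powers $s^{1+\theta}$, $s$, $s^{2\theta}$ and $s^\theta$, and it is positive for large $s$. It vanishes at $s=1/a$, and by the definition of $\tau_*$ also at $s=1$ and $s=a$. Hence these zeros are simple and there are no others, so that $g<0$ on $(1,a)$. The claim follows from $g(b)=(\tau-\tau_*)(ab-\xi^2)$.

Consequently $\sigma<\sigma_*$. Also $\sigma_*<p/p'=p-1$, because $\sinh t/t$ is strictly increasing for $t>0$. Finally, let $f\in V_1(v)$ and let $x$ be the vector of the values of $f^v$. By \eqref{eq:layers},
\[\E(f)=\bar x^2+\frac{\tau}{a+1}\,\overline{x^2}=C(\bar x^2+\sigma\Var x).\]
Lemma~\ref{lem:OW} gives $D(f)\geq C(\sigma_*-\sigma)\Var x$.
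\end{proof}

\section{First steps of the proof: reduction to non-negative step functions}\label{sec:first}

Theorem~\ref{thm:main} is a consequence of the following special case.

\begin{proposition}\label{prop:step}
There is $c_2>0$ such that $D(f)\geq c_2\dist(f,\M)^2$ for every locally constant $f\geq0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:step}]
By continuity, the estimate of the proposition holds for all non-negative $f\in L^p(\mu_o)$. Let $f$ be complex-valued with $\|f\|=1$. Then
\[D(f)=D(\abs f)+\big(\E(\abs f)-\E(f)\big),\]
and both terms are non-negative. Since $\dist(f,\M)\leq1$, it suffices to prove \eqref{eq:main} when $D(f)$ is below a small fixed threshold. As $\M$ is closed, there are a major vertex $v$ and a number $\lambda\geq0$ such that $F=f^v$ satisfies
\[\big\|\abs F-\lambda\big\|_{L^p(\mu_v)}^2\leq 2c_2^{-1}D(f).\]
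If the threshold is small enough, then $\lambda\leq2$ and $\int\abs F\,d\mu_v\geq\frac12$.

After multiplying $f$ by a unimodular constant, we may assume that $\int F\,d\mu_v\geq0$. Write $F=\abs F\omega$ with $\abs\omega=1$. The kernel in \eqref{eq:invariance} is at least one, so that
\[D(f)\geq\Big(\int\abs F\,d\mu_v\Big)^2-\Big(\int F\,d\mu_v\Big)^2\geq\frac12\int(\abs F-\operatorname{Re}F)\,d\mu_v=\frac14\int\abs F\,\abs{\omega-1}^2d\mu_v.\]
On the other hand,
\[\abs{F-\lambda}\leq3\,\big|\abs F-\lambda\big|+\min\{\abs F,\lambda\}\abs{\omega-1}.\]
The square of the $L^2(\mu_v)$ norm of the last term is at most $8D(f)$, and its $L^p(\mu_v)$ norm is no larger than its $L^2(\mu_v)$ norm. This proves \eqref{eq:main}.

By the Cauchy--Schwarz inequality for $\E$ and by \eqref{eq:main},
\begin{equation}\label{eq:CS}
\|Tf\|_{p'}^2=\sup_{\|g\|=1}\abs{\E(f,g)}^2\leq C\,\E(f)\leq C^2\|f\|^2.
\end{equation}
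Equality between the two ends forces $D(f)=0$, that is, $f\in\M$. Conversely, for $f\in\M$ we have $\|Tf\|_{p'}\|f\|\geq\E(f)=C\|f\|^2$. The stated formula for $C$ is \eqref{eq:C} simplified.
\end{proof}

\section{Proof for step functions via pruning}\label{sec:pruning}

We reduce Proposition~\ref{prop:step} further to a statement in finite dimensions.

\begin{mainlemma}\label{lem:main}
There is $c_3>0$ such that $D(f)\geq c_3\dist(f,\M)^2$ whenever $v$ is major and $f\in V_2(v)$.
\end{mainlemma}

Both the reduction and the proof of the Main lemma use the next estimate. It says that averaging over a branch does not increase the deficit, provided that enough mass lies outside the branch.

\begin{lemma}\label{lem:average}
Let $u$ be a major vertex, $w$ a neighbour of $u$, and $B=B(w,u)$. Suppose that $D\geq0$ on $V_k(u)$. Let $0\leq f\in L^p(\mu_o)$ satisfy $\chi_Bf\in V_k(u)$, and put
\[g=A_Bf,\qquad P=\|\chi_Bf\|^p,\qquad P_0=\|\chi_Bg\|^p,\qquad M=\|\chi_{\Omega\setminus B}f\|^p.\]
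Then $P_0\leq P$, with equality only if $g=f$, and
\[D(f)-D(g)\geq\frac{2C}{p}\int_{P_0}^P\big[(M+t)^\gamma-(P_0/a+t)^\gamma\big]\,dt.\]
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality. Seen from $w$, the function $f-g$ is supported on $B$ and has integral zero. The potential $\int\rho_w(x,y)^{\gamma-1}g^w(y)\,d\mu_w(y)$ is constant for $x\in B$, because $g^w$ is constant on $B$ and $\rho_w(x,y)=1$ for $y\notin B$. Hence $\E(g,f-g)=0$, that is,
\begin{equation}\label{eq:pythagoras}
\E(f)-\E(A_Bf)=\E(f-A_Bf).
\end{equation}
The right-hand side depends only on the restriction of $f$ to $B$.

Let $\lambda$ be the value of $g^u$ on $B$. Define $F$ by $F^u=f^u$ on $B$ and $F^u=\lambda$ on the remaining cell $\Omega\setminus B\in\mathscr D_1(u)$. Then $F\in V_k(u)$, so that $D(F)\geq0$, while $A_BF=\lambda J_u^{1/p}$ has deficit zero. Since $\mu_u(\Omega\setminus B)=\mu_u(B)/a$, we have $\|\chi_{\Omega\setminus B}F\|^p=P_0/a$. Using \eqref{eq:pythagoras} for both $f$ and $F$, and $2/p=1+\gamma$, we get
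\[\E(f)-\E(g)=\E(F)-\E(A_BF)\leq C\big(\|F\|^2-\|A_BF\|^2\big)=\frac{2C}{p}\int_{P_0}^P(P_0/a+t)^\gamma\,dt.\]
It remains to note that
\begin{equation}\label{eq:norms}
\|f\|^2-\|g\|^2=\frac2p\int_{P_0}^P(M+t)^\gamma\,dt.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step} assuming Main lemma~\ref{lem:main}]
Call a finite non-empty set $\HH$ of major vertices \textit{connected} if it contains every major vertex on the path between any two of its members. Its \textit{outer branches} are the sets $B(w,u)$ such that $u\notin\HH$ is major and $w$ is adjacent to both $u$ and a member of $\HH$. We say that $\HH$ \textit{carries} $f$ if $A_Bf=f$ for every outer branch $B$. A locally constant function is carried by the set of all major vertices in a large ball about $o$. A non-negative function is carried by $\{v\}$ exactly when it lies in $V_2(v)$.

Suppose that $\HH$ carries $f\geq0$ and has at least two members. Choose $u,u'\in\HH$ as far apart as possible. Let $w$ and $w'$ be their respective neighbours on the path between them. The branches $B=B(w,u)$ and $B'=B(w',u')$ are disjoint, and by symmetry we may assume that $\|\chi_Bf\|\leq\|\chi_{B'}f\|$.

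No member of $\HH$ lies beyond $u$, so the cells of $\mathscr D_2(u)$ contained in $B$ are outer branches. Hence $\chi_Bf\in V_2(u)$. By the Main lemma we may apply Lemma~\ref{lem:average} with $k=2$, and here $M\geq P$. For $P_0\leq t\leq P$ we then have
\[P_0/a+t\leq\tfrac32t\leq\tfrac34(M+t).\]
With $\delta=1-(3/4)^\gamma$ and $g=A_Bf$, Lemma~\ref{lem:average} and \eqref{eq:norms} give
\begin{equation}\label{eq:gain}
D(f)-D(g)\geq\delta C\big(\|f\|^2-\|g\|^2\big).
\end{equation}
The set $\HH\setminus\{u\}$ is connected. Its outer branches are $B$ and those outer branches of $\HH$ that are disjoint from $B$. Therefore it carries $g$.

We repeat this step until a single vertex $v$ is left. Adding up the estimates \eqref{eq:gain}, we arrive at a function $h\in V_2(v)$ with
\[D(f)\geq D(h)+\delta C\big(\|f\|^2-\|h\|^2\big).\]
Every branch used in the process is a cell at $v$. Thus $h^v$ is obtained by averaging $f^v$ over the maximal ones among them, which is a conditional expectation for $\mu_v$. The same conditional expectation maps $(f^v+h^v)/2$ to $h^v$, and so $\|(f+h)/2\|\geq\|h\|$. We now use the uniform convexity inequality of Ball, Carlen and Lieb \cite{BCL},
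\[\|x+y\|_p^2+\|x-y\|_p^2\geq2\|x\|_p^2+2(p-1)\|y\|_p^2,\qquad x,y\in L^p,\ 1<p\leq2,\]
with $x=(f+h)/2$ and $y=(f-h)/2$. It yields $\|f\|^2-\|h\|^2\geq\frac{p-1}{2}\|f-h\|^2$. Altogether,
\[D(f)\geq c_3\dist(h,\M)^2+\tfrac12\delta C(p-1)\|f-h\|^2,\]
and the proposition follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Main lemma~\ref{lem:main}]
The automorphisms of the tree act transitively on the major vertices, so we may fix $v$. Let $\Lambda\geq C$ be the maximum of $\E(f)/\|f\|^2$ on $V_2(v)\setminus\{0\}$, and let $f$ be any maximizer. In the first three steps we show that $\Lambda=C$ and $f\in\M$.

\textit{Step 1: At most one block is non-constant.} Arrange the values $x_{ij}$ of $f^v$ in $a+1$ blocks of $b$ entries, one block $i\in\{0,\dots,a\}$ for each neighbour of $v$. Let $s_i=\sum_jx_{ij}$. By \eqref{eq:layers}, $\E(f)$ is a linear combination, with positive coefficients, of
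\[\Big(\sum_is_i\Big)^2,\qquad\sum_is_i^2,\qquad\sum_{i,j}x_{ij}^2.\]
Hence Lemma~\ref{lem:blocks} applies; let $t_*$ be the number that it provides.

Label the blocks so that $s_0$ is the largest sum. Then every entry of block $0$ is at least as large as every entry of the other blocks. Indeed, exchanging two entries that violate this would strictly increase $\sum_is_i^2$, while the other two quantities and $\|f\|$ stay the same. If some block $i\geq1$ were non-constant, it would have an entry larger than $t_*$. All the $b\geq2$ entries of block $0$ would then be larger than $t_*$, contrary to Lemma~\ref{lem:blocks}(i). So each of the blocks $1,\dots,a$ is constant.

\textit{Step 2: These constants agree.} Let $w$ be the neighbour of $v$ that corresponds to block $0$, and let $B=B(w,v)$. By Step 1, $\chi_Bf\in V_1(v)$. Proposition~\ref{prop:one} allows us to apply Lemma~\ref{lem:average} with $u=v$ and $k=1$. Since block $0$ dominates each of the other $a$ blocks, we have $M\geq P/a$.

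Suppose that $g=A_Bf\neq f$. Then $P>P_0$ and $M>P_0/a$, and the lemma gives $D(f)>D(g)$. However, $\Lambda\geq C$, $\|g\|\leq\|f\|$ and $g\in V_2(v)$, so that
\[D(f)=(C-\Lambda)\|f\|^2\leq(C-\Lambda)\|g\|^2\leq D(g).\]
This contradiction shows that $f^v$ is constant on $B$.

\textit{Step 3: Crossing the minor vertex.} By \eqref{eq:cones}, we have $f\in V_1(w)\subseteq V_2(v)$, so $f$ is also a maximizer on $V_1(w)$. We apply \eqref{eq:layers} at $w$ and Lemma~\ref{lem:blocks} with a single block. It follows that $f^w$ is constant outside one cell $B(w,v')$ of the first generation, that is, on $B(v',w)$. By \eqref{eq:cones} again, $f\in V_1(v')$. The vertex $v'$ is major, so Proposition~\ref{prop:one} gives $\Lambda=C$ and $f\in\M$.

\textit{Step 4: The quadratic bound.} We argue by compactness and a local expansion, in the manner of \cite{BE}. On the compact set $\Sigma=\{f\in V_2(v)\colon\|f\|=1\}$, the continuous function $D$ is non-negative, and each of its zeros has the form $J_u^{1/p}$ with $u$ major. It suffices to prove the bound near each such zero.

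For $f\in\Sigma$ close to $J_u^{1/p}$, write $f^u=\lambda(1+\varphi)$ with $\int\varphi\,d\mu_u=0$. As the dimension is finite, $\|\varphi\|_\infty$ is small. With all norms of $\varphi$ taken with respect to the probability measure $\mu_u$,
\[\lambda^{-2}\|f\|^2=1+\big(p-1+O(\|\varphi\|_\infty)\big)\|\varphi\|_2^2.\]
The kernel $\rho_u^{\gamma-1}-1$ is non-negative and symmetric, and its integral in either variable is $C-1=C\sigma$. By \eqref{eq:C} and Schur's test,
\[\lambda^{-2}\E(f)=C+\iint\big(\rho_u(x,y)^{\gamma-1}-1\big)\varphi(x)\varphi(y)\,d\mu_u(x)\,d\mu_u(y)\leq C+C\sigma\|\varphi\|_2^2.\]
Recall from Proposition~\ref{prop:one} that $\sigma<p-1$. For $\|\varphi\|_\infty$ small enough we conclude that
\[D(f)\geq\tfrac12C(p-1-\sigma)\lambda^2\|\varphi\|_2^2\geq\tfrac12C(p-1-\sigma)\|f-\lambda J_u^{1/p}\|^2.\qedhere\]
\end{proof}

\section{Step two groups}\label{sec:groups}

We return to the group $\G$. Since $\abs{\beta(z,z')}\leq\abs z\abs{z'}$, the balls
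\[G_k=\{x\in\G\colon\abs x\leq q^{k/2}\},\qquad k\in\Z,\]
are compact open subgroups. The index of $G_{k-1}$ in $G_k$ is $a=q^{m+l}$ for even $k$, and $b=q^l$ for odd $k$. Thus $a>b\geq2$ and $\kappa=q^{Q/2}$. We put
\[\gamma=\alpha/Q,\qquad N(x)=\abs x^Q,\qquad\langle x\rangle=\max\{1,N(x)\}.\]
Then $N=\kappa^k$ on $G_k\setminus G_{k-1}$, and the kernel of $I_\alpha$ is $N(y^{-1}x)^{\gamma-1}$. The measure of $G_k$ is $\kappa^k\omega_k$, where $\omega_k=1$ for even $k$ and $\omega_k=\omega:=\sqrt{b/a}$ for odd $k$.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Take the cosets $xG_k$ as vertices, and join $xG_k$ to $xG_{k+1}$. This gives the tree of Section~\ref{sec:prelim}, and the major vertices are those with $k$ even. A descending chain of cosets shrinks to a point, and all ascending chains define the same end. Hence $\Omega=\G\cup\{\infty\}$. We choose $o=G_0$.

Let $\langle x\rangle=\kappa^j$, $\langle y\rangle=\kappa^k$ and $N(y^{-1}x)=\kappa^i$, where $j\leq k$. The ray from $o$ to $x$ ascends to $G_j$ and then descends through the cosets of $x$. If $j<k$, then $i=k$ and the rays to $x$ and $y$ separate at $G_j$. If $j=k$, they separate at $xG_i$. In both cases $(x|y)_o=j+k-i$, so that
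\[\rho_o(x,y)=\frac{N(y^{-1}x)}{\langle x\rangle\langle y\rangle}.\]

Next let $v=x_0G_k$. On the set $x_0G_k$ the measure $\mu_v$ is a multiple of Haar measure, with the total mass $\sqrt{an_v}/(a+1)$. Its density there is therefore $\frac{a}{a+1}\kappa^{-k}$. For $j>k$, Lemma~\ref{lem:change} shows that $\mu_v=\kappa^{k-j}\mu_{x_0G_j}$ on $x_0G_j\setminus x_0G_{j-1}$. Hence
\begin{equation}\label{eq:density}
d\mu_v(x)=\frac{a}{a+1}\,\kappa^k\max\{\kappa^k,N(x_0^{-1}x)\}^{-2}\,dx.
\end{equation}

Given $f\in L^p(\G)$, put $F=\langle\cdot\rangle^{2/p}f$. The two formulas above give
\[\|F\|^p=\frac{a}{a+1}\|f\|_p^p,\qquad\E(F)=\Big(\frac{a}{a+1}\Big)^2\langle I_\alpha f,f\rangle,\]
and the second identity may be polarized. By \eqref{eq:density}, $F\in\M$ if and only if $f\in\M_{\G}$. All the assertions now follow from Theorem~\ref{thm:main}, and the norm is
\begin{equation}\label{eq:CG}
\Big(1+\frac1a\Big)^{1-\gamma}C=\Big(1+\frac1a\Big)^{-\gamma}\frac{(1-\kappa^{-1-\gamma})(1+\omega\kappa^{-\gamma})}{1-\kappa^{-2\gamma}}=C_{\G}.\qedhere
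\end{equation}
\end{proof}

\begin{corollary}[Sharp Sobolev inequality]\label{cor:sobolev}
Let $0<\alpha<Q$. Every locally constant function $u$ of compact support on $\G$ satisfies
\[\frac12\iint\frac{\abs{u(x)-u(y)}^2}{\abs{y^{-1}x}^{Q+\alpha}}\,dx\,dy\geq
\big(1+q^{-m-l}\big)^{\alpha/Q}\,\frac{\big(1-q^{-(Q-\alpha)/2}\big)\big(1+q^{(\alpha-m)/2}\big)}{q^\alpha-1}\,\|u\|_{2Q/(Q-\alpha)}^2,\]
and the constant is best possible.
\end{corollary}

\begin{proof}
The left-hand side is $\langle Lu,u\rangle$, where $Lu(x)=\int(u(x)-u(y))N(y^{-1}x)^{-1-\gamma}\,dy$. Both sides tend to zero for the functions $\chi_{G_k}/(\kappa^k\omega_k)$ as $k\to\infty$. We may therefore assume that $u$ belongs to the space $\mathcal S_0$ of locally constant, compactly supported functions with integral zero.

This space is spanned by the functions $h$ with integral zero that are supported on one coset of some $G_k$ and are constant on the cosets of $G_{k-1}$. Write each kernel as a sum of indicators of the groups $G_j$, and let $\zeta=\kappa^{-\gamma}$. Then $I_\alpha h=e_kh$ and $Lh=d_kh$, where
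\begin{align*}
e_k&=\sum_{j<k}\kappa^j\omega_j\big(\kappa^{j(\gamma-1)}-\kappa^{(j+1)(\gamma-1)}\big)=(1-\kappa^{\gamma-1})\,\zeta^{1-k}\,\frac{\omega_{k-1}+\omega_k\zeta}{1-\zeta^2},\\
d_k&=\sum_{j\geq k}\kappa^j\omega_j\big(\kappa^{-j(1+\gamma)}-\kappa^{-(j+1)(1+\gamma)}\big)=(1-\kappa^{-1-\gamma})\,\zeta^{k}\,\frac{\omega_k+\omega_{k+1}\zeta}{1-\zeta^2}.
\end{align*}
The product $\Gamma=d_ke_k$ does not depend on $k$. Hence $u=I_\alpha f$ with $f=Lu/\Gamma\in\mathcal S_0$, and \eqref{eq:CS}, transferred to $\G$, gives
\[\langle Lu,u\rangle=\Gamma\langle f,I_\alpha f\rangle\geq\frac{\Gamma}{C_{\G}}\|u\|_{p'}^2.\]
The factor $\Gamma/C_{\G}$ is optimal, because $\mathcal S_0$ is dense in $L^p(\G)$ and \eqref{eq:CS} is an equality for the extremals. By \eqref{eq:CG} it equals $(1+1/a)^\gamma e_0$, which is the stated constant.
\end{proof}

\section{Sharpness of the result}\label{sec:sharp}

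We finally show that the power of the distance in \eqref{eq:main} cannot be lowered, and that the extremals are not determined by the Euler--Lagrange equation. Both facts carry over to $\G$ by the substitution of Section~\ref{sec:groups}.

\begin{proposition}
(i) If $s<2$, then the infimum of $D(f)/\dist(f,\M)^s$ over all $f\notin\M$ with $\|f\|=1$ is zero.

(ii) If $w$ is a minor vertex, then $f=J_w^{1/p}$ is a positive solution of $Tf=C_wf^{p-1}$ for a constant $C_w>0$, but $D(f)>0$.
\end{proposition}

\begin{proof}
(i) Let $\varphi\neq0$ be bounded and real with $\int\varphi\,d\mu_o=0$, and let $f=1+\varepsilon\varphi$ with $\varepsilon>0$ small. The expansions in Step 4 of the proof of Main lemma~\ref{lem:main} show that $D(f)=O(\varepsilon^2)$ and $\|f\|\to1$ as $\varepsilon\to0$. The distance from $f$ to the constants is at least $\varepsilon\|\varphi\|/2$. By Lemma~\ref{lem:separation}, its distance to the rest of $\M$ is at least $c_0-\varepsilon\|\varphi\|$. The claim follows after normalizing $f$.

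(ii) The number $C_w=\int\rho_w(x,y)^{\gamma-1}d\mu_w(y)$ does not depend on $x$. By \eqref{eq:invariance},
\[\E(f,g)=C_w\int\overline{g^w}\,d\mu_w=C_w\int f^{p-1}\bar g\,d\mu_o\]
for all $g$, which is the equation. Lemma~\ref{lem:separation} shows that $f\notin\M$, and so $D(f)>0$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
By \eqref{eq:density}, the solutions in (ii) correspond to the functions \eqref{eq:extremals} with $k\in\frac12+\Z$. The constant $c_1$ in \eqref{eq:main} comes from a compactness argument, and we have not determined its best value.
\end{remark}

\end{document}
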